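\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{The Bernstein problem for radial integrands of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire solutions of the Euler--Lagrange equation of $\int g(|\nabla u|)\,dx$, where $g$ is strictly convex and $g''$ decays like $t^{-\mu}$ with $1<\mu<3$. A model case is $\dv\big(\nabla u/(1+|\nabla u|)\big)=0$. We show that all entire solutions on $\R^n$ are affine if and only if $n\le7$. No growth condition is imposed on the solution. The main step is a maximum principle for a function of the angle between the normal of the graph and a fixed horizontal line.
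\end{abstract}

\maketitle

\section{Introduction}

Let $g:[0,\infty)\to\R$ be a smooth function with $g'(0)=0$ and $g''>0$. The critical points of the functional $\int g(|\nabla u|)\,dx$ satisfy
\begin{equation}\label{eq}
\dv\Big(g'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=0 .
\end{equation}
The equation has the \emph{Bernstein property} in $\R^n$ if each solution $u\in C^2(\R^n)$ is affine. For the area integrand $g(t)=\sqrt{1+t^2}$ this holds exactly when $n\le7$, by work that culminated in the papers of Simons \cite{simons} and Bombieri, De Giorgi \& Giusti \cite{bdg}. The criterion of Nitsche \& Nitsche \cite{nn} gives non-affine entire solutions for the usual superlinear integrands, already in the plane. So the question is what happens for the other integrands of \emph{linear growth}, those with $g'$ bounded.

These integrands are graded by the decay of $g''$. Throughout the paper we assume that
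\begin{equation}\label{mu}
\lim_{t\to\infty}\frac{t\,g'''(t)}{g''(t)}=-\mu\qquad\text{for some }\mu\in(1,3).
\end{equation}
This covers the standard $\mu$-elliptic integrands $g''(t)=(1+t)^{-\mu}$ and $g''(t)=(1+t^2)^{-\mu/2}$; see \cite{bild}. They interpolate between $t\log t$ growth at $\mu=1$ and the area integrand at $\mu=3$. For example, $g(t)=t-\log(1+t)$ has $\mu=2$.

In the plane, Miklyukov \cite{mik} proved the Bernstein property when $\int^\infty tg''\,dt<\infty$, which includes $\mu>2$; see also Farina, Sciunzi \& Valdinoci \cite{fsv} and the recent papers \cite{fb,plane}. For general $\mu>1$, Fuchs \cite{fuchs} obtained it for planar solutions whose gradient grows more slowly than a certain power of $\log|x|$, and he records the unrestricted case as unsolved. Bildhauer \& Fuchs \cite{bf} note that Bernstein theorems for this class of equations are available only in two dimensions. Our main result is the following.

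\begin{thma}
Let $g$ satisfy \eqref{mu} and let $2\le n\le7$. Then every solution $u\in C^2(\R^n)$ of \eqref{eq} is affine.
\end{thma}

The closest results in higher dimensions concern smooth elliptic parametric integrands. For these, Jenkins \cite{jenkins} proved the Bernstein property for $n=2$. Simon \cite{simon1} proved it for $n=3$, and for $n\le7$ if the integrand is close to the area. Mooney \& Yang \cite{my} showed that it can fail for $n=4$. This theory does not apply under \eqref{mu}, because the second derivatives of the associated parametric integrand are unbounded near vertical hyperplanes. These are the very hyperplanes that appear when a non-affine solution is blown down.

The dimension in Theorem A is optimal for each of our integrands.

\begin{thmb}
Let $g$ satisfy \eqref{mu} and let $n\ge8$. Then \eqref{eq} has a non-affine solution $u\in C^2(\R^n)$.
\end{thmb}

Both proofs use a one-sided gradient estimate which holds in every dimension. Local gradient bounds for bounded solutions are known for $\mu<3$ \cite{bild}, but we need the exact form below. Put $\Theta(t)=t^3g''(t)/g'(t)$.

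\begin{thmc}
Let $g$ satisfy \eqref{mu}. If $u\ge0$ is a $C^2$ solution of \eqref{eq} in $B_r(x_0)\subset\R^n$, then
$$\Theta\big(|\nabla u(x_0)|\big)\le C(n,g)\big(1+u(x_0)/r\big)^2 .$$
Moreover, an entire solution with $\liminf_{R\to\infty}R^{-1}\sup_{B_R}u<\infty$ is affine.
\end{thmc}

The proof of Theorem A does not need a regularity theory near vertical hyperplanes. We construct a subsolution which vanishes only where the graph is almost parallel to a given vertical hyperplane. At a suitable scale, a non-affine graph lies in a thin slab. The subsolution then decays exponentially towards the centre, whereas Theorem C bounds it polynomially. The polynomial bound uses $\mu<3$, and we make no claim for $\mu\ge3$.

\section{Preliminaries}

\subsection{Notation}
By \eqref{mu} we have $g''(t)=t^{-\mu+o(1)}$, so we may normalize $g'(\infty)=1$. The function
$$\kappa(t)=tg''(t)/g'(t)$$
is smooth and positive on $[0,\infty)$, with $\kappa(0)=1$ and $\Theta=t^2\kappa$. As $t\to\infty$,
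\begin{equation}\label{kap}
\kappa\to0\qquad\text{and}\qquad t\kappa'/\kappa\to1-\mu .
\end{equation}
Hence there are $c,C>0$ and $\gamma\in(0,1)$ such that
\begin{gather}
\frac{c}{1+t^2}\le\kappa\le C,\qquad |\kappa'|\le\frac{C\kappa}{1+t},\qquad |1-\kappa|\le\frac{Ct}{1+t},\label{s1}\\
t(1-g')\le Ct^{1-\gamma},\qquad t^\gamma\le C(1+\Theta).\label{s2}
\end{gather}
Unless stated otherwise, constants depend only on $n$ and $g$.

Solutions are always of class $C^2$. If $u$ is a solution, then so are $-u$, $u+\mathrm{const}$, $u(Rx)/R$, and the composition of $u$ with a rigid motion. We write $t=|\nabla u|$, $W=\sqrt{1+t^2}$ and $\nu=\nabla u/t$. The component of a vector $\xi$ orthogonal to $\nu$ is $\xi^\top$.

\subsection{The linearized equation}
Equation \eqref{eq} reads $Lu=0$, where
$$L=a^{ij}\partial_i\partial_j,\qquad a=I-(1-\kappa(t))\,\nu\otimes\nu .$$
We put $\langle\xi,\eta\rangle_*=a^{ij}\xi_i\eta_j$. Thus $|\xi|_*^2=|\xi^\top|^2+\kappa(\xi\cdot\nu)^2$ and $|\nabla u|_*^2=\Theta(t)$.

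The matrix $a$ is a locally Lipschitz function of $\nabla u$. Therefore $u\in W^{3,p}_{\rm loc}$ for all $p<\infty$, and $u$ is smooth where $t>0$ \cite[Theorems 9.19 and 6.17]{gt}. On the set $\{t>0\}$, differentiating the equation gives $\mathcal Lu_l=0$ for each partial derivative $u_l$, where
\begin{equation}\label{drift}
\mathcal L=L+Y\cdot\nabla,\qquad Y=\kappa'\,t_\nu\,\nu-\frac{2(1-\kappa)}{t}(\nabla t)^\top .
\end{equation}
It follows that, for every $C^2$ function $\Phi$,
\begin{equation}\label{chain}
\mathcal L\,\Phi(\nabla u)=\sum_{j,l}\Phi_{jl}(\nabla u)\,\langle\nabla u_j,\nabla u_l\rangle_* .
\end{equation}
Let $U^2=\sum_l|\nabla u_l|_*^2$. Since $|\nab t|_*\le U$, the bounds \eqref{s1} give
\begin{equation}\label{Y}
|Y\cdot\xi|\le C\,U|\xi|_*/W .
\end{equation}

\subsection{Minimizing boundaries}
We denote the perimeter by $P$. Two classical facts will be used.

\smallskip
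\noindent\textbf{(R)} \emph{Let $n\le7$. Suppose that $P(E;B_1)\le P(E';B_1)+|E\triangle E'|$ whenever $E\triangle E'\Subset B_1$. Then for each $r\le1/2$ there is an affine function $\lambda$ with $|\nabla\lambda|=1$ such that, in $B_r$ and up to null sets,
$$\{\lambda>C(n)r^{5/4}\}\subset E\subset\{\lambda\ge-C(n)r^{5/4}\}.$$}

This is the interior $C^{1,1/4}$ estimate for almost minimizers \cite[Chapters 21, 26 and 28]{maggi}. The constant is uniform because the class is compact and its members have no singular points. The excess therefore falls below the regularity threshold at a scale which is bounded from below. This is the only place where $n\le7$ is used.

\smallskip
\noindent\textbf{(HS)} \emph{For $x=(x',x'')\in\R^4\times\R^4$ put $q(x)=|x'|^2-|x''|^2$. Let $E\subset\{q>0\}\setminus B_1$ have positive measure and minimize perimeter in $\R^8$. Then, up to a null set, $E=\bigcup_{s>1}s\Sigma$. Here $\Sigma\subset\{q>0\}$ is a smooth hypersurface which meets each ray of $\{q>0\}$ once, and whose distance from the cone $\{q=0\}$ is $O(|x|^{-2})$ at infinity.}

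\smallskip
This is the theorem of Hardt \& Simon \cite[Section 1 and Theorem 2.1]{hs} for the Simons cone.

\section{Bochner formulas}

\subsection{The length of the gradient}

\begin{lemma}\label{logt}
Let $\tau=\log t$. At points where $t$ is large,
$$L\tau\ge-\big(2-\mu+o(1)\big)\kappa\,\tau_\nu^2,$$
where $o(1)$ is a function of $t$ which tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
The norm is convex, so $\mathcal Lt\ge0$ by \eqref{chain}. With \eqref{drift} this gives
$$L\tau=\frac{Lt}{t}-|\nabla\tau|_*^2\ge-(\kappa+t\kappa')\tau_\nu^2+(1-2\kappa)|(\nabla\tau)^\top|^2 .$$
Now apply \eqref{kap}.
\end{proof}

\subsection{The angle function}
Fix a unit vector $e$ and take it as the first coordinate vector. Write $\nabla u=u_1e+p'$ with $p'\perp e$, and set
$$V=\sqrt{1+|p'|^2},\qquad S=\sum_{l\ge2}|\nabla u_l|_*^2 .$$
The ratio $V/W$ is the sine of the angle between the normal of the graph and the line $\R e$.

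\begin{lemma}\label{kato}
We have $U^2\le C(W/V)^2S$.
\end{lemma}

\begin{proof}
The matrix $H=a^{1/2}D^2u\,a^{1/2}$ is symmetric and trace-free, and $|D^2u\,\xi|_*=|Ha^{-1/2}\xi|$ for every $\xi$. Since $a\le CI$, the restriction of $H$ to the hyperplane $a^{-1/2}(e^\perp)$ has norm at most $C\sqrt S$. In an orthonormal basis adapted to this hyperplane, symmetry then controls all entries of $H$ except one diagonal entry. The trace controls that one. Hence
$$|D^2u\,\xi|_*\le C\sqrt S\,|a^{-1/2}\xi|\qquad\text{for all }\xi .$$
Taking $\xi=e$ and using \eqref{s1}, we get $|\nabla u_1|_*\le CW\sqrt S$. This proves the lemma when $|p'|\le1$.

If $|p'|>1$, take $\xi=e-u_1p'/|p'|^2$. This vector is orthogonal to $\nabla u$, so $|a^{-1/2}\xi|=|\xi|=t/|p'|$. Since also $|D^2u\,p'|_*\le|p'|\sqrt S$, we obtain $|\nabla u_1|_*\le C\sqrt S\,t/|p'|$, as required.
\end{proof}

For $k>0$ define
$$\chi=V^2\big(1-kW/V\big)_+^4 .$$
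For stable minimal hypersurfaces, the tilt $V/W$ was used by Schoen \& Simon \cite{ss}, and its truncations by Bellettini \cite{bel}, in integral estimates. With the weight $V^2$ we get a pointwise inequality which is not affected by the degeneracy of $L$.

\begin{proposition}\label{sub}
There are $k_0\in(0,1/4]$ and $\beta\ge1$ such that, for $k\le k_0$, the function $f=\chi^\beta\in W^{2,n}_{\rm loc}$ satisfies $Lf\ge0$ almost everywhere.
\end{proposition}

\begin{proof}
We have $D^2f=0$ almost everywhere on the sets $\{t=0\}$ and $\{\chi=0\}$, so we work outside them. Put
$$s=u_1/V,\qquad \varrho=\sqrt{1+s^2}=W/V,\qquad y(s)=1-k\varrho,\qquad F=y^4,$$
and let $\xi=\nabla u_1-s\nabla V$. Then $\chi=V^2F(s)$, $|\nabla V|_*^2\le S$ and $V\mathcal LV=S-|\nabla V|_*^2$. The chain rule gives
$$\mathcal L\chi=(2F-sF')\big(S-|\nabla V|_*^2\big)+2F|\nabla V|_*^2+2F'\langle\nabla V,\xi\rangle_*+F''|\xi|_*^2 .$$
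Here $sF'\le0$ and $F''=12y^2y'^2+4y^3y''$. By Young's inequality,
$$2|F'\langle\nabla V,\xi\rangle_*|\le\tfrac85y^4S+10y^2y'^2|\xi|_*^2 .$$
Therefore
$$\mathcal L\chi\ge\tfrac25y^4S+2y^2\big(y'^2+2yy''\big)|\xi|_*^2,\qquad y'=-\frac{ks}{\varrho},\quad y''=-\frac{k}{\varrho^3}.$$

If $y\le1/2$, then $\varrho\ge1/(2k)\ge2$. In this case $y'^2\ge k^2/2\ge8k^4\ge2y|y''|$, so the last term is non-negative.

If $y\ge1/2$, we use $|\xi|_*^2\le C\varrho^2S$, which follows from Lemma \ref{kato}. The last term is then at least $-Cky^4S$.

For $k_0$ small we conclude in both cases that
$$\mathcal L\chi\ge\tfrac15y^4S\ge c\,\chi\,U^2/W^2 .$$
By \eqref{Y} and Young's inequality, $L\chi\ge-C|\nabla\chi|_*^2/\chi$. The choice $\beta=C+1$ finishes the proof.
\end{proof}

Where $f>0$, the operator $L$ does not degenerate in the direction $e$.

\begin{lemma}\label{ell}
For each $k\in(0,k_0]$ there is $c_k>0$ such that $|e-\theta\nabla u|_*\ge c_k$ on $\{f>0\}$ whenever $|\theta|\le c_k$.
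\end{lemma}

\begin{proof}
If $t\le2/k$, this follows from $a\ge cW^{-2}I$. If $t\ge2/k$, then $V>kW$ gives $|p'|^2\ge k^2t^2-1\ge k^2t^2/4$. Hence $|e-\theta\nabla u|_*\ge|e^\top|=|p'|/t\ge k/2$.
\end{proof}

\section{Geometry of the level sets}

The vector field $\sigma=g'(t)\nu$ is of class $C^1$ and divergence-free, with $|\sigma|<1$. Let $h<h'$, and let $\varphi\ge0$ be Lipschitz with compact support. We test $\dv\sigma=0$ with $\varphi\min\{(u-h)_+,h'-h\}$ and use $t\le1+tg'(t)/g'(1)$. This gives
\begin{equation}\label{cac}
\int_{\{h<u<h'\}}t\,\varphi\le C\int_{\{u>h\}}\big(\varphi+(h'-h)|\nabla\varphi|\big).
\end{equation}

\begin{lemma}\label{dens}
There is $\eta>0$ such that a solution in $B_r(x)$ with $|\{u>s\}\cap B_r(x)|\le\eta r^n$ satisfies $u(x)\le s+r$.
\end{lemma}

\begin{proof}
This is De Giorgi's iteration. We may assume that $x=0$, $s=0$ and $r=1$. Put $h_i=1-2^{-i}$, $r_i=(1+2^{-i})/2$ and $A_i=|\{u>h_i\}\cap B_{r_i}|$. Let $\varphi$ be a standard cut-off function between $B_{r_{i+1}}$ and $B_{r_i}$. The $W^{1,1}$ Sobolev inequality for $\varphi\min\{(u-h_i)_+,h_{i+1}-h_i\}$, together with \eqref{cac}, yields $A_{i+1}^{1-1/n}\le C2^iA_i$. If $A_0$ is small, then $A_i\to0$, and so $u\le1$ in $B_{1/2}$.
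\end{proof}

\begin{lemma}\label{almost}
Let $u$ be a solution in $B_{2R}$ and let $I$ be an open interval of length $\ell\ge R$. Then for some $s\in I$ the set $E=\{u>s\}$ has finite perimeter in $B_R$, and
$$P(E;B_R)\le P(E';B_R)+CR^{n-1}(R/\ell)^\gamma\qquad\text{whenever }E\triangle E'\Subset B_R .$$
\end{lemma}

\begin{proof}
Since $\dv\sigma=0$, for almost every $s$ we have
$$P(E';B_R)\ge\int_{B_R}\sigma\cdot D1_{E'}=\int_{B_R}\sigma\cdot D1_E=P(E;B_R)-\mathcal D(s),$$
where $\mathcal D(s)$ is the integral of $1-g'(t)$ over $\{u=s\}\cap B_R$. The coarea formula, \eqref{s2}, H\"older's inequality and \eqref{cac} give
$$\int_I\mathcal D(s)\,ds\le C\int_{B_R\cap\{u\in I\}}t^{1-\gamma}\le CR^{n\gamma}\big(\ell R^{n-1}\big)^{1-\gamma}.$$
It remains to divide by $\ell$.
\end{proof}

\begin{proposition}\label{flat}
Let $n\le7$. There are $\alpha,\ell_0,C>0$ with the following property. If $u$ is an entire solution, $z\in\R$ and $\ell\ge\ell_0$, then there is an affine function $\lambda$ with $|\nabla\lambda|=1$ such that, for $x\in B_4$,
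$$u(x)\ge z+\ell\ \Rightarrow\ \lambda(x)\ge-C\ell^{-\alpha},\qquad u(x)\le z\ \Rightarrow\ \lambda(x)\le C\ell^{-\alpha}.$$
\end{proposition}

\begin{proof}
Define $R$ by $R^{n+\gamma}=\ell^{\gamma/2}$. Apply Lemma \ref{almost} to the middle third of $(z,z+\ell)$, and let $E=\{u>s\}$ be the resulting set.

We penalize, in the spirit of \cite{cl}. Let $\tilde E$ minimize $P(E';B_R)+R^{-1}|E'\triangle E|$ among the sets with $E'\triangle E\subset B_{R/2}$. Comparison with $E$ gives
$$|\tilde E\triangle E|\le CR^n(R/\ell)^\gamma=C\ell^{-\gamma/2}=:\eta r^n .$$
After dilation by $2/R$, the set $\tilde E$ satisfies the hypothesis of (R). Hence there is an affine function $\lambda$ with $|\nabla\lambda|=1$ such that, in $B_5$,
$$\{\lambda>CR^{-1/4}\}\subset\tilde E\subset\{\lambda\ge-CR^{-1/4}\}.$$
For large $\ell$ we have $r<1$. If $x\in B_4$ and $\lambda(x)<-CR^{-1/4}-r$, then $|E\cap B_r(x)|\le\eta r^n$. Lemma \ref{dens} gives $u(x)\le s+r<z+\ell$. The same lemma for $-u$ gives $u(x)>z$ if $\lambda(x)>CR^{-1/4}+r$. Both $R^{-1/4}$ and $r$ are bounded by a constant times a negative power of $\ell$.
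\end{proof}

\section{Proofs of the theorems}

We begin with the gradient estimate. It is proved by a maximum principle argument of the type used by Korevaar \cite{kor}.

\begin{proof}[Proof of Theorem C]
We may assume that $x_0=0$, $r=1$ and $u\in C^2(\bar B_1)$. Put
$$A(\tau)=\int_\tau^{\tau+1}\log\Theta(e^s)\,ds .$$
By \eqref{kap}, we have $A'\to3-\mu$ and $A''\to0$ as $\tau\to\infty$, and $A(\tau)-\log\Theta(e^\tau)$ is bounded for $\tau\ge0$. Let $\zeta=1-|x|^2$ and $X=\Theta(t)/(1+u)^2$. On $B_1\cap\{t\ge t_0\}$, with $t_0$ large, consider
$$G=A(\tau)-2\log(1+u)+2\log\zeta,\qquad\tau=\log t .$$
It suffices to bound $G$ from above. If this set is non-empty, then $G$ attains its maximum on it. If $t=t_0$ at the maximum point, then $G\le A(\log t_0)$. Otherwise $\nabla G=0$ and $LG\le0$ there. The first condition gives
$$\kappa(A'\tau_\nu)^2\le4X+C\sqrt X/\zeta+C/\zeta^2,\qquad|(\nabla\tau)^\top|\le C/\zeta .$$
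By Lemma \ref{logt}, the second condition gives
\begin{align*}
0&\ge A'L\tau+A''|\nabla\tau|_*^2+2X-C/\zeta^2\\
&\ge\Big(2-\frac{4(2-\mu)_+}{3-\mu}-o(1)\Big)X-C\sqrt X/\zeta-C/\zeta^2 .
\end{align*}
Since $\mu>1$, the coefficient of $X$ is bounded below by a positive constant when $t_0$ is large. Thus $X\zeta^2\le C$, and so $G\le C$.

Suppose now that $u$ is entire and that $u\le KR_j$ in $B_{R_j}$, where $R_j\to\infty$. Apply the estimate to $KR_j-u$ in $B_{R_j/2}(x)$ and let $j\to\infty$. By \eqref{s2}, $\nabla u$ is bounded on $\R^n$. Each $u_l$ is then a bounded entire weak solution of a uniformly elliptic equation in divergence form. By the De Giorgi--Nash--Moser theorem it is constant.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $u$ is not affine, and assume that $u(0)=0$. Fix $k\le k_0$ with $kW(0)\le1/2$. For every choice of $e$, the function of Proposition \ref{sub} then satisfies
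\begin{equation}\label{f0}
f(0)\ge16^{-\beta}.
\end{equation}
This is unchanged when $u$ is replaced by $u(Rx)/R$. Let $m$ be a large integer and put
$$\delta=m^{-2},\qquad\omega=m^{-3},\qquad\ell=m^{4/\alpha},\qquad N=8m\ell .$$
From now on constants may depend on $k$, but not on $m$.

\smallskip
\emph{Step 1: Choice of the scale.}
Let $d(R)$ be $R^{-1}$ times the distance between $B_R\cap\{u\ge NR\}$ and $B_R\cap\{u\le-NR\}$. We set $d(R)=\infty$ if one of these sets is empty. For large $m$ we have $d(1)=\infty$. By Theorem C, both $R^{-1}\sup_{B_R}u$ and $R^{-1}\sup_{B_R}(-u)$ tend to infinity. Hence $d(R)\to0$ as $R\to\infty$, and there is $R$ with $d(R)\ge\delta>d(2R)$. We rescale so that $R=1$.

Since $d(2)<\delta$, there are points $x^\pm\in B_2$ with
\begin{equation}\label{xpm}
\pm u(x^\pm)\ge2N,\qquad|x^+-x^-|\le2\delta .
\end{equation}
Let $\Omega=\bar B_{1/2}\cap\{|u|\le N\}$ and $x\in\Omega$. Since $d(1)\ge\delta$, one of the functions $N\pm u$ is positive on $B_{\delta/2}(x)$. Theorem C and \eqref{s2} yield
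\begin{equation}\label{poly}
\Theta(t)\le C(N/\delta)^2\quad\text{and}\quad f\le W^{2\beta}\le m^C\qquad\text{on }\Omega .
\end{equation}

\smallskip
\emph{Step 2: Many thin layers.}
For $-16m\le i<16m$, apply Proposition \ref{flat} with $z=i\ell$. We get affine functions $\lambda_i$ with unit gradients $e_i$ such that, in $B_4$,
\begin{equation}\label{li}
u\ge(i+1)\ell\ \Rightarrow\ \lambda_i\ge-\omega,\qquad u\le i\ell\ \Rightarrow\ \lambda_i\le\omega .
\end{equation}
By \eqref{xpm}, the numbers $b_i=\lambda_i(x^+)$ satisfy $|b_i|\le3\delta$. We claim that
\begin{equation}\label{par}
|e_j-e_i|\le8\delta\quad\text{and}\quad|e_j-e_i|\le b_i-b_j+2\omega\qquad\text{for }i<j .
\end{equation}
By \eqref{li}, at each point of $B_4$ we have $\lambda_j\le\omega$ or $\lambda_i\ge-\omega$. Let $v$ be the unit vector in the direction of $e_j-e_i$, with $v=0$ if $e_i=e_j$. The alternative at the point $x^++v$ gives the first inequality. The point
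$$x^++v-(b_i+b_j)\frac{e_i+e_j}{|e_i+e_j|^2}$$
therefore lies in $B_4$. At this point $\lambda_j=-\lambda_i=\frac12(b_j-b_i+|e_j-e_i|)$, which gives the second inequality.

By \eqref{li} and \eqref{par}, for $i<j$ we have
\begin{equation}\label{lay}
|\lambda_j|\le4(b_i-b_j+2\omega)+3\omega\qquad\text{on }B_1\cap\{(i+1)\ell\le u\le j\ell\}.
\end{equation}
We now fix $e=e_{8m}$ in the definition of $f$. Take $i=-8m-1$ and $j=8m$ in \eqref{lay}. Since $0\in\Omega$, we obtain
\begin{equation}\label{slab}
|x\cdot e|\le C_0\delta\qquad\text{on }\Omega .
\end{equation}

The numbers $b_{3j-2}-b_{3j+1}+2\omega$ with $1\le j\le2m$ are non-negative, and their sum is at most $6\delta+4m\omega=10\delta$. So at least $m$ of them are at most $10\delta/m$. The same holds for $-2m\le j\le-1$. The corresponding heights $3j\ell$ give levels
$$z_m^-<\dots<z_1^-<0<z_1^+<\dots<z_m^+ ,$$
which are at least $3\ell$ apart and lie in $[-N+\ell,N-\ell]$. By \eqref{lay}, each of these levels $z$ has an affine function $\lambda$ with $|\nabla\lambda-e|\le8\delta$ and
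\begin{equation}\label{thin}
|\lambda|\le w:=43\delta/m\qquad\text{on }B_1\cap\{|u-z|\le\ell\}.
\end{equation}

\smallskip
\emph{Step 3: A gain on each layer.}
Put $\rho=1/(4m)$. Let $z$ be one of the levels $z_j^\pm$, and let $x_0$ satisfy $u(x_0)=z$ and $|x_0|\le1/2-\rho$. We claim that
\begin{equation}\label{gain}
f(x_0)\le(1-c_0)\sup_{O}f,\qquad O=B_\rho(x_0)\cap\{|u-z|<\ell\}\subset\Omega,
\end{equation}
for a constant $c_0\in(0,1)$. Consider
$$\phi=2+\frac\lambda w-4\frac{(u-z)^2}{\ell^2}-4\frac{|x-x_0|^2}{\rho^2}.$$
By \eqref{thin}, we have $\phi\le3$ in $O$, $\phi\le-1$ on $\partial O$, and $\phi(x_0)\ge1$.

Note that $w/\ell\le C\delta/N$ and $w/\rho\le C\delta$. Hence $w\nabla\phi$ differs by at most $C\delta$ from a vector $e-\theta\nabla u$ with $|\theta|\le C\delta/N$. For large $m$, Lemma \ref{ell} gives $w|\nabla\phi|_*\ge c_k/2$ on $O\cap\{f>0\}$. On the other hand, $Lu=0$ and \eqref{poly} give
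$$w^2L\phi=-8(w/\ell)^2\,\Theta(t)-8(w/\rho)^2\operatorname{tr}a\ge-C .$$
So there is a constant $K\ge1$ with $L\exp(K\phi)\ge0$ on $O\cap\{f>0\}$. The function
$$\psi=1-\exp(-3K)\big(\exp(K\phi)-1\big)$$
is non-negative in $O$, is at least $1$ on $\partial O$, and satisfies $L\psi\le0$ on $O\cap\{f>0\}$. We apply Proposition \ref{sub} and the maximum principle \cite[Theorem 9.1]{gt} on this last set. They give $f\le\psi\sup_Of$, and evaluation at $x_0$ proves \eqref{gain}.

\smallskip
\emph{Step 4: Iteration.}
For $1\le j\le m$ let
$$\Omega_j=\bar B_{2j\rho}\cap\{z_j^-\le u\le z_j^+\}\subset\Omega,\qquad M_j=\max_{\Omega_j}f .$$
Take $j<m$ and $x_0\in\Omega_j$, and put $O'=B_\rho(x_0)\cap\{z_j^-<u<z_j^+\}$. On $O'$ we have $f\le M_{j+1}$. By \eqref{gain}, $f\le(1-c_0)M_{j+1}$ on $\bar B_\rho(x_0)\cap\{u=z_j^\pm\}$. Consider
$$\psi=1-c_0+\rho^{-2}\Big(|x-x_0|^2+C_1\big(C_0^2\delta^2-(x\cdot e)^2\big)\Big).$$
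If the constant $C_1$ is large, Lemma \ref{ell} gives $L\psi\le0$ where $f>0$. By \eqref{slab}, $\psi\ge1-c_0$ on $\bar O'$, and $\psi\ge1$ on $\bar O'\cap\partial B_\rho(x_0)$. The maximum principle gives $f\le\psi M_{j+1}$ in $O'$. Whether $x_0\in O'$ or $u(x_0)=z_j^\pm$, it follows that
$$f(x_0)\le\big(1-c_0+C\delta^2/\rho^2\big)M_{j+1}.$$
Since $\delta/\rho=4/m$, we get $M_j\le(1-c_0/2)M_{j+1}$ for large $m$. Together with \eqref{f0} and \eqref{poly}, this gives
$$16^{-\beta}\le f(0)\le M_1\le(1-c_0/2)^{m-1}m^C,$$
which is false for large $m$.
\end{proof}

For Theorem B we work near the Simons cone, as in \cite{bdg,simon2}. The function $f_0$ below is the subsolution used in \cite{bdg}. A compactness argument takes the place of the supersolution.

\begin{proof}[Proof of Theorem B]
It suffices to treat $n=8$. We use the notation of (HS), and we fix a unit vector $x_*$ with $q(x_*)=1$.

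\smallskip
\emph{Step 1: Subsolutions.}
For $0\le\varepsilon\le1/2$ put $f_\varepsilon=q\,|x|^{1-\varepsilon}$, $d=3-\varepsilon$ and $h=q/|x|^2$. Then $|\nabla f_\varepsilon|^2=|x|^{2d-2}\big(d^2h^2+4(1-h^2)\big)$. A computation in polar coordinates gives
$$|\nabla f_\varepsilon|\dv\frac{\nabla f_\varepsilon}{|\nabla f_\varepsilon|}
=\frac{f_\varepsilon}{|x|^2}\cdot\frac{(7d-16)d^2h^2+4(d-3)(4-d)(1-h^2)}{d^2h^2+4(1-h^2)} .$$
On $\{q>0\}$ the right-hand side is at least $-2\varepsilon f_\varepsilon/|x|^2$.

On $\{f_\varepsilon>1/2\}$ we have $|x|\ge1/2$, $|\nabla f_\varepsilon|\ge1/2$ and $|D^2f_\varepsilon|\le(K-1)|\nabla f_\varepsilon|^2$, for an absolute constant $K\ge2$. Put
$$v_\varepsilon=\exp(Kf_\varepsilon)-\exp(K/2),$$
so that $v_\varepsilon(x_*)>1$. On $\{f_\varepsilon>1/2\}$, the left-hand side of \eqref{eq} for $v_\varepsilon$ is bounded below by a positive multiple of
$$\kappa(|\nabla v_\varepsilon|)\,|\nabla f_\varepsilon|^2-8\varepsilon f_\varepsilon .$$
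Thus $v_0$ is a subsolution of \eqref{eq} on $\{f_0>1/2\}$.

Now let $\Lambda>1$. On the set $O_\varepsilon=\{f_\varepsilon>1/2,\ f_0<\Lambda\}$ we have $f_\varepsilon\le2\Lambda$. By \eqref{s1}, the first term above is at least $c(\Lambda)>0$ there. Hence $v_\varepsilon$ is a subsolution on $O_\varepsilon$ for small $\varepsilon>0$. This set contains $x_*$, and it is bounded, because $|x|^\varepsilon=f_0/f_\varepsilon<2\Lambda$ on it.

\smallskip
\emph{Step 2: Solutions on large balls.}
For $j\ge2$ and $b\ge0$, solve \eqref{eq} in $B_j$ with boundary values $bq$. These data satisfy the bounded slope condition. So there is a unique Lipschitz solution \cite[Chapter 1]{giusti}, and it is $C^2$ in the interior.

By uniqueness, the solution is $O(4)\times O(4)$-invariant and odd under $x'\leftrightarrow x''$. It therefore vanishes on $\{q=0\}$ and is non-negative on $\{q>0\}$. By comparison, it depends continuously on $b$ in the uniform norm, and for large $b$ it lies above $v_0$ on $\{f_0>1/2\}$. We may thus choose $b$ so that the solution, which we call $u_j$, satisfies
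$$\max_{\bar B_1}u_j=1 .$$

\smallskip
\emph{Step 3: The sequence $(u_j)$ is locally bounded.}
Suppose not. By the odd symmetry, $T_j=\max_{\bar B_r}u_j\to\infty$ for some $r$, along a subsequence. We apply Lemma \ref{almost} with radii that tend to infinity slowly. This gives levels $s_j\in(T_j/4,T_j/2)$ such that the sets $E_j=\{u_j>s_j\}$ minimize perimeter in each fixed ball, up to errors that tend to zero. A further subsequence converges in $L^1_{\rm loc}$ to a perimeter minimizer $E\subset\{q>0\}\setminus B_1$.

Lemma \ref{dens} at the maximum points gives $|E\cap B_{r+1}|\ge\eta$, so (HS) applies. The function $f_0$ is homogeneous and is bounded on $\Sigma$. Hence, for some $\Lambda>1$, the set $\{f_0\ge\Lambda\}$ lies in the open set $\bigcup_{s>1}s\Sigma$. Lemma \ref{dens} for $-u_j$ shows that $u_j\to\infty$ locally uniformly on this open set.

Fix $\varepsilon>0$ as in Step 1. On $\partial O_\varepsilon$ we have either $v_\varepsilon=0\le u_j$ or $f_0=\Lambda$. So $u_j\ge v_\varepsilon$ on $\partial O_\varepsilon$ for large $j$. By comparison, $u_j(x_*)\ge v_\varepsilon(x_*)>1$, which contradicts the normalization.

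\smallskip
By Step 3 and Theorem C, the gradients $\nabla u_j$ are locally bounded. By interior regularity, a subsequence converges in $C^2_{\rm loc}$ to an entire solution $u$. This solution is even, vanishes at the origin, and has $\max_{\bar B_1}u=1$. Hence it is not affine.
\end{proof}

\end{document}
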